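\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setting}[thm]{Setting}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vn}{\vec{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}

\begin{document}

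\title[Universality and coarse non-embeddability of scl]{Universality and coarse non-embeddability\\ of stable mixed commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an acylindrically hyperbolic group, for instance a free group of rank two, and let $N$ be an infinite normal subgroup, possibly $G$ itself. Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that $[G,N]$ has infinite asymptotic dimension for the two distances given by the mixed commutator length and by its stabilization. We prove that these spaces are universal at large scales: for every norm on $\mathbb{R}^k$, a rescaled copy of $\mathbb{Z}^k$ with that norm embeds into them by a coarse homomorphism, with distortion arbitrarily close to $1$. Hence each of their asymptotic cones contains every separable metric space isometrically. By a different argument, we prove that neither space embeds coarsely into a Hilbert space.

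On the dual side, the Banach space of invariant quasimorphisms modulo invariant homomorphisms contains a complemented copy of $\ell^1$. In particular, the second bounded cohomology of a non-abelian free group is not isomorphic to $\ell^\infty$. The theorems require only the Bestvina--Fujiwara condition, so they also apply to diffeomorphism groups of closed hyperbolic surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Digests of our main results: universality and non-embeddability}

This paper concerns the coarse geometry of commutator subgroups of groups with many quasimorphisms. For a normal subgroup $N$ of a group $G$, the elements $[g,x]=gxg^{-1}x^{-1}$ with $g\in G$ and $x\in N$ generate a subgroup $[G,N]$. The word length for this generating set is the \emph{mixed commutator length} $\cl_{G,N}$, and $\scl_{G,N}(y)=\lim_{n}\cl_{G,N}(y^n)/n$ is its stabilization. We put
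\[
d_{\cl_{G,N}}(y,y')=\cl_{G,N}(y^{-1}y'),\qquad d_{\scl_{G,N}}(y,y')=\scl_{G,N}(y^{-1}y').
\]
The first function is a bi-invariant metric, and the second is within $1/2$ of one. When $N=G$, we write $\cl_G$ and $\scl_G$.

Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{KKMMM} related these spaces to $\Q(N)^G/\HH^1(N)^G$, the space of $G$-invariant homogeneous quasimorphisms on $N$ modulo $G$-invariant homomorphisms. If its dimension $k$ is finite, then they identify $([G,N],d_{\scl_{G,N}})$ with $(\ZZ^k,\|\cdot\|_1)$ as a coarse group. However, the dimension is infinite for the groups on which $\scl$ is most studied: free groups, hyperbolic groups and mapping class groups. In that case they prove that the asymptotic dimension is infinite, which leaves open what the space looks like.

The natural guess is that it looks like $\bigoplus_{\NN}\ZZ$ with the $\ell^1$-metric, and that the space of quasimorphisms looks like $\ell^\infty$. We show that both guesses are far from the truth, already for free groups.

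\begin{thm}[special case of Theorems~\ref{mthm=univ}, \ref{mthm=hilb} and \ref{mthm=dual}]\label{thm=free}
Let $F$ be a non-abelian free group.
\begin{enumerate}
\item For every norm $\|\cdot\|$ on $\RR^k$ and every $\eps>0$, there exist $y_1,\ldots,y_k\in[F,F]$ and $\lambda>0$ such that for all $\vm\in\ZZ^k$,
\[
\lambda\|\vm\|\leq \scl_F(y_1^{m_1}\cdots y_k^{m_k})\leq\cl_F(y_1^{m_1}\cdots y_k^{m_k})\leq(1+\eps)\lambda\|\vm\|.
\]
\item Neither $([F,F],d_{\cl_F})$ nor $([F,F],d_{\scl_F})$ embeds coarsely into a Hilbert space.
\item Every separable Banach space is a quotient of $\HH^2_b(F;\RR)\cong \Q(F)/\HH^1(F)$. In particular, this Banach space is not isomorphic to $\ell^\infty$.
\end{enumerate}
\end{thm}

Item (1) says that every inequality valid for the $\scl$-norm of a free group is valid in all normed spaces. Item (2) does \emph{not} follow from (1), because the scale $\lambda$ must depend on the norm (Remark~\ref{rem=scale}), and a sufficiently fast rescaling hides any sequence of finite metric spaces from coarse geometry.

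\subsection{Motivation and earlier work}\label{subsec=history}

Calegari and Zhuang \cite{CZ} began the large scale study of $([G,G],d_{\cl_G})$. For torsion-free non-elementary hyperbolic $G$, they proved that this space is one-ended and large scale simply connected, so that its asymptotic dimension is at least $2$. The improvement to $\infty$ in \cite{KKMMM} comes from quasi-isometric copies of $\ZZ^k$, with no bound on the distortion that is uniform in $k$. The sequels \cite{KKMMM1,KKMMM2} treat the comparison of $\scl_G$ with $\scl_{G,N}$ and coarse kernels for nilpotent quotients.

For free groups, Calegari \cite{Calegari09} proved that the unit ball of $\scl$ in a finite dimensional rational space of chains is a rational polyhedron. Theorem~\ref{thm=free}~(1) is an approximate converse: up to scaling, these polyhedra are dense among all symmetric convex bodies. Several known results point instead towards the guess above. Calegari and Walker \cite{CW} showed that the unit ball in the span of random words is close to that of an $\ell^1$-norm. Rolli \cite{Rolli} found a copy of $\ell^\infty$ in $\HH_b^2(F;\RR)$. The closely related edit distance with block moves embeds into $\ell^1$ with almost logarithmic distortion \cite{CM}. To our knowledge, all three items of Theorem~\ref{thm=free} are new, even for the free group of rank two.

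We use the following ideas from elsewhere.
\begin{itemize}
\item Our quasimorphisms are counting quasimorphisms in the tradition of Brooks \cite{Brooks} and Bestvina--Fujiwara \cite{BF}. We count chains of thick walls, as is done with curtains in \cite{PSZ}, because we need exact values.
\item Bourgain \cite{Bourgain} proved that transportation cost spaces over Hamming cubes contain the spaces $\ell^\infty_n$ uniformly. Lemma~\ref{lem=riesz} is a form of this phenomenon, and we claim no novelty for its Riesz product argument. The point for us is that the characters in it can be carried by nested \emph{intervals}, which makes them visible to quasimorphisms of bounded defect.
\item Averaging an embedding over an abelian group goes back to \cite{AMM}. The proof of Theorem~\ref{thm=rect} uses an energy argument of the kind familiar from regularity lemmas, and the standard truncation estimate for tensor trains \cite{Oseledets}.
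\end{itemize}

\subsection{Applications}

Universality takes an exact form in the limit: every asymptotic cone of $([F,F],d_{\cl_F})$ or of $([F,F],d_{\scl_F})$ contains every separable metric space isometrically (Corollary~\ref{cor=cone}). In the opposite direction, theorems of Sela and Kalton imply that $([F,F],d_{\cl_F})$ does embed coarsely into some reflexive Banach space when $F$ has finite rank (Proposition~\ref{prop=reflexive}). Thus this space is not coarsely universal.

\section{Main results and outlined proofs}

\subsection{Main theorems}

Let a group $G$ act by isometries on a Gromov-hyperbolic graph. Two loxodromic elements are \emph{independent} if they have no common fixed point at infinity. Following \cite{BF}, we write $f\sim f'$ if elements of $G$ move arbitrarily long segments of a quasi-axis of $f$ into a fixed neighborhood of a quasi-axis of $f'$, respecting orientations.

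\begin{setting}\label{setting=BF}
A group $G$ acts by isometries on a connected Gromov-hyperbolic graph $X$, and $N$ is a normal subgroup of $G$. The group $[G,N]$ contains independent loxodromic elements $g_1,g_2$ with $g_1\not\sim g_2$.
\end{setting}

No properness of the action and no finite generation of the groups is assumed.

\begin{mthm}[main theorem 1: universality]\label{mthm=univ}
Assume Setting~$\ref{setting=BF}$. Let $\|\cdot\|$ be a norm on $\RR^k$ and let $\eps>0$. Then there exist $y_1,\ldots,y_k\in[G,N]$ and $\lambda>0$ such that the map $\tau(\vm)=y_1^{m_1}\cdots y_k^{m_k}$ satisfies
\[
\lambda\|\vm-\vn\|\leq d_{\scl_{G,N}}(\tau(\vm),\tau(\vn))\leq d_{\cl_{G,N}}(\tau(\vm),\tau(\vn))\leq(1+\eps)\lambda\|\vm-\vn\|
\]
for all $\vm,\vn\in\ZZ^k$.
\end{mthm}

The map $\tau$ is a coarse homomorphism; see \eqref{eq=coarsehom}.

\begin{mthm}[main theorem 2: coarse non-embeddability]\label{mthm=hilb}
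Assume Setting~$\ref{setting=BF}$. Let $f$ be a $1$-Lipschitz map from $([G,N],d_{\cl_{G,N}})$ to a Hilbert space. Then
\[
\sup\left\{d_{\scl_G}(y,y')\,\middle|\,y,y'\in[G,N],\ \|f(y)-f(y')\|\leq 34\right\}=\infty .
\]
In particular, $[G,N]$ admits no coarse embedding into a Hilbert space, whichever of $d_{\cl_{G,N}}$, $d_{\scl_{G,N}}$, $d_{\cl_G}$ and $d_{\scl_G}$ it is equipped with.
\end{mthm}

Since $\ell^1$ embeds coarsely into a Hilbert space, none of these spaces is coarsely equivalent to a subset of $\ell^1$.

\begin{mthm}[main theorem 3: the space of quasimorphisms]\label{mthm=dual}
Assume Setting~$\ref{setting=BF}$. Then $\Q(N)^G/\HH^1(N)^G$, normed by the defect, has a complemented subspace isomorphic to $\ell^1$. Hence it maps onto every separable Banach space, and it is not isomorphic to a quotient of any space $C(K)$, such as $\ell^\infty$.
\end{mthm}

\subsection{Concrete examples}

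\begin{exa}\label{exa=main}
The following pairs fit in Setting~\ref{setting=BF}.
\begin{enumerate}
\item An acylindrically hyperbolic group $G$ and an infinite normal subgroup $N$ (Lemma~\ref{lem=AH}). This covers non-elementary hyperbolic groups, mapping class groups of closed surfaces of genus at least $2$, and $\mathrm{Out}(F_n)$ for $n\geq2$. In particular, the main theorems imply Theorem~\ref{thm=free}.
\item $G=N=\mathrm{Diff}_0(\Sigma)$, for a closed oriented surface $\Sigma$ of genus at least $2$. This group is perfect, and Bowden, Hensel and Webb \cite[Section~5]{BHW} construct the required elements for its action on the fine curve graph.
\end{enumerate}
\end{exa}

\subsection{Outline of the proofs}

The proofs take three steps.

\begin{enumerate}
\item[\underline{Step~1}.] We map Hamming cubes $\{0,1\}^I$ into $[G,N]$ by $\omega\mapsto w(\omega)$, so that every count of patterns on \emph{disjoint intervals} of $I$ is realized exactly by a quasimorphism of defect at most $18$.
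\item[\underline{Step~2}.] We take $n$ nested layers of intervals, and one chain for each layer. Step~1 bounds the norm of each chain from below. A signed sum of all $n$ chains still has bounded norm, because changing a single letter affects all the layers at once. This gives $\ell^\infty_n$, and then Theorems~\ref{mthm=univ} and \ref{mthm=dual}.
\item[\underline{Step~3}.] The chains in Step~2 have huge denominators, so for Theorem~\ref{mthm=hilb} we use the integral chains
\[
w(\omega)-w(\omega+S)-w(\omega+T)+w(\omega+S+T)\qquad(S,T\subseteq I).
\]
Such a chain is small if $S$ lies to the left of $T$, and large if $S$ and $T$ interlace many times. We prove that a positive definite function cannot separate the two kinds.
\end{enumerate}

\medskip
\noindent\textbf{Organization of the present paper:}
Section~\ref{sec=pre} contains preliminaries. Step~1 is carried out in Section~\ref{sec=cube}, Step~2 in Section~\ref{sec=univ}, and Step~3 in Sections~\ref{sec=rect} and \ref{sec=hilb}. Section~\ref{sec=appl} gives the applications.

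\medskip
\noindent\textbf{Notation and conventions:}
We set $\NN=\{1,2,\ldots\}$. An \emph{interval in $\NN$} is a non-empty finite set of consecutive positive integers. We regard $\{0,1\}^I$ as a group under addition modulo $2$, give it the uniform probability measure, and identify subsets of $I$ with their indicator vectors. The symbols $\EE$ and $\PP$ denote expectation and probability. We write $\ell^\infty_n$ for $(\RR^n,\|\cdot\|_\infty)$.

\section{Preliminaries}\label{sec=pre}

\subsection{Invariant quasimorphisms and the seminorm on chains}

Let $N$ be a normal subgroup of $G$. The \emph{defect} of $\nu\colon N\to\RR$ is $\DD(\nu)=\sup_{x,x'}|\nu(xx')-\nu(x)-\nu(x')|$. The space $\Q(N)^G$ consists of the functions of finite defect that are homomorphisms on cyclic subgroups and are invariant under conjugation by $G$. Its elements of defect zero form $\HH^1(N)^G$. We use the following facts.

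\begin{enumerate}
\item[(Q1)] If $\phi\colon G\to\RR$ has finite defect, then $\psi(g)=\lim_m\phi(g^m)/m$ defines an element of $\Q(G)=\Q(G)^G$, and $\DD(\psi)\leq2\DD(\phi)$ \cite[Chapter~2]{Calegari}.
\item[(Q2)] For $\nu\in\Q(N)^G$ and $y\in[G,N]\setminus\{e\}$, we have $|\nu(y)|\leq(2\cl_{G,N}(y)-1)\DD(\nu)$. This is immediate from invariance.
\item[(Q3)] The defect is a complete norm on $\Q(N)^G/\HH^1(N)^G$ \cite[Theorem~7.4]{KKMMMspace}.
\item[(Q4)] (Bavard duality, \cite{Bavard}, \cite[Theorem~1.2]{KKMM}.) For $y\in[G,N]$, the number $\scl_{G,N}(y)$ is the supremum of $|\nu(y)|$ over all $\nu\in\Q(N)^G$ with $\DD(\nu)\leq1/2$.
\end{enumerate}

By a \emph{chain} we mean a finite formal real linear combination of elements of $[G,N]$. We extend quasimorphisms linearly to chains and set
\[
\|c\|_{G,N}=\sup\{|\nu(c)|\mid \nu\in\Q(N)^G,\ \DD(\nu)\leq1/2\}.
\]
By (Q4), this is a seminorm extending $\scl_{G,N}$.

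\begin{lem}[from chains to elements]\label{lem=elements}
Let $c_1,\ldots,c_k$ be chains such that $p(\vm)=\|\sum_i m_ic_i\|_{G,N}$ is a norm on $\RR^k$. Then the conclusion of Theorem~\textup{\ref{mthm=univ}} holds for the norm $p$ and every $\eps>0$.
\end{lem}

\begin{proof}
For a chain $c=\sum_{l=1}^rt_lx_l$ and $\lambda>0$, the element $y=\prod_l x_l^{\lfloor\lambda t_l\rfloor}$ satisfies $\|y-\lambda c\|_{G,N}\leq r/2+\sum_l\scl_{G,N}(x_l)$. This bound does not depend on $\lambda$. After rescaling $p$ and perturbing it by a factor arbitrarily close to $1$, we may therefore assume that each $c_i$ is an element $y_i\in[G,N]$.

Define $\tau$ from these elements and put $h=\cl_{G,N}\circ\tau$. Exchanging two adjacent factors that lie in $N$ moves a product by at most $1$ in $d_{\cl_{G,N}}$. Hence
\begin{equation}\label{eq=coarsehom}
d_{\cl_{G,N}}(\tau(\vm)\tau(\vn),\tau(\vm+\vn))\leq k .
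\end{equation}
In particular, $d_{\cl_{G,N}}(\tau(\vm),\tau(\vn))\leq h(\vn-\vm)+k$. As $\tau(\vm)^{-1}\tau(\vn)$ is a product of $2k$ powers of the $y_i$, (Q4) gives
\begin{equation}\label{eq=sclp}
|d_{\scl_{G,N}}(\tau(\vm),\tau(\vn))-p(\vn-\vm)|\leq k .
\end{equation}

We claim that $h(\vm)\leq p(\vm)+o(\|\vm\|_1)$. By \eqref{eq=coarsehom} and \eqref{eq=sclp}, every $\vec z\in\ZZ^k$ satisfies
\[
\limsup_{s\to\infty}h(s\vec z)/s\leq\scl_{G,N}(\tau(\vec z))+k\leq p(\vec z)+2k .
\]
Also, $h\leq K\|\cdot\|_1$ with $K=\max_i\cl_{G,N}(y_i)$. Suppose that $t_r=\|\vm_r\|_1\to\infty$ and $\vm_r/t_r\to\vec x$. Given $q\in\NN$, choose $\vec z\in\ZZ^k$ with $\|\vec z-q\vec x\|_1\leq k$, and write $\vm_r=\lfloor t_r/q\rfloor\vec z+\vn_r$. Then $\limsup_r\|\vn_r\|_1/t_r\leq k/q$, so
\[
\limsup_{r\to\infty} h(\vm_r)/t_r\leq (p(\vec z)+2k+Kk)/q .
\]
The right-hand side tends to $p(\vec x)$ as $q\to\infty$. The claim follows by compactness of the unit sphere.

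Thus both distances between $\tau(\vm)$ and $\tau(\vn)$ equal $p(\vn-\vm)+o(\|\vn-\vm\|_1)$. It remains to replace every $y_i$ with $y_i^t$ for one large $t$.
\end{proof}

\subsection{Actions on hyperbolic graphs}\label{subsec=hyp}

Let $X$ be a connected hyperbolic graph, viewed as a geodesic space, and let $(x|y)_z$ be the Gromov product. Fix $\delta\geq1$ such that geodesic triangles are $\delta$-thin and
\begin{equation}\label{eq=four}
(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta\qquad(x,y,z,p\in X).
\end{equation}
We use the identity $(x|q)_p+(x|p)_q=d(p,q)$ and three standard consequences of thinness \cite[Chapter~III.H]{BH}. First, $d(y,[x,z])\leq(x|z)_y+\delta$. Second, any three points $x_0,x_1,x_2$ have a \emph{center}, that is, a point $y$ with $(x_i|x_j)_y\leq\delta$ for $i\neq j$. Third, geodesics with close endpoints fellow travel.

Now assume Setting~\ref{setting=BF}. By \cite[Proposition~2]{BF}, there are loxodromic elements $f_0,f_1$ such that $f_0,f_0^{-1},f_1,f_1^{-1}$ are pairwise inequivalent under $\sim$. They are constructed as words in conjugates of $g_1$ and $g_2$, so they lie in $[G,N]$. Fix a base point $o\in X$. A \emph{side of color $i$} is a $G$-translate of an oriented geodesic $[o,f_i^ko]$ with $k\in\NN$. These geodesics stay uniformly close to a quasi-axis of $f_i$, so inequivalence has the following consequence.

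\begin{enumerate}
\item[(O)] For every $B$ there is $\ell$ with the following property. If two sides contain subsegments of length at least $\ell$ that $B$-fellow travel, then the sides have the same color and run along these subsegments in the same direction.
\end{enumerate}

Moreover, $d(o,f_i^ko)-k|f_i|$ is non-negative and bounded in $k\in\NN$, where $|f_i|>0$ is the stable translation length.

\begin{lem}\label{lem=AH}
An acylindrically hyperbolic group $G$ and an infinite normal subgroup $N$ fit in Setting~$\ref{setting=BF}$.
\end{lem}

\begin{proof}
The group $G$ has a non-elementary acylindrical action on a hyperbolic graph, and each infinite normal subgroup acts non-elementarily \cite[Theorem~1.2 and Lemma~7.1]{Osin}. So $N$ contains a non-abelian free group, $[G,N]$ is infinite, and $[G,N]$ contains independent loxodromic elements $u,v$.

For large $m$, the element $g=u^mv^m$ is loxodromic and independent of $u$. It has a quasi-axis, with constants independent of $m$, that fellow travels a quasi-axis of $u$ for a length tending to infinity with $m$. The action satisfies the condition WPD of \cite{BF}. If $g\sim u$, then positive powers of $g$ and $u$ are conjugate \cite[Proposition~6(4)]{BF}, so the quasi-axis of $g$ is uniformly close to a translate of that of $u$. Two such translates with a sufficiently long overlap have the same endpoints \cite[Proposition~6(2)]{BF}. For large $m$, this contradicts independence. Hence $g\not\sim u$.
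\end{proof}

\section{Construction of Hamming cubes in $[G,N]$}\label{sec=cube}

Given $a,b\in G$, an interval $I\subseteq\NN$ and $\omega\in\{0,1\}^I$, put
\begin{equation}\label{eq=w}
w(\omega)=\prod_{i\in I}\bigl(ab\cdot a^{2i+\omega_i}b\cdot ab\bigr),
\end{equation}
with the factors in increasing order of $i$. The next theorem is Step~1. It is the only place where the action on $X$ is used.

\begin{thm}[exact counting]\label{thm=cube}
Assume Setting~$\ref{setting=BF}$. There exist $a,b\in[G,N]\setminus\{e\}$ with the following property. Let $\mathcal{J}$ be a possibly infinite family of pairwise disjoint intervals in $\NN$, and let $\mathcal{S}_J\subseteq\{0,1\}^J$ for $J\in\mathcal{J}$. Then there exists $\psi\in\Q(G)$ with $\DD(\psi)\leq18$ such that for every interval $I$ and every $\omega\in\{0,1\}^I$,
\begin{equation}\label{eq=count}
\psi(w(\omega))=\#\{J\in\mathcal{J}\mid J\subseteq I,\ \omega|_J\in\mathcal{S}_J\}.
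\end{equation}
\end{thm}

\subsection{Counting walls}

Fix $R\geq0$. A \emph{wall} is an ordered pair $\pi=(p,q)$ of points of $X$ with $d(p,q)\geq2R+10\delta$. We set
\[
\pi^-=\{x\mid (x|q)_p\leq R\},\qquad \pi^+=\{x\mid (x|p)_q\leq R\},\qquad \pi^0=X\setminus(\pi^-\cup\pi^+).
\]
Since $x\mapsto(x|q)_p$ is $1$-Lipschitz, the sets $\pi^-$ and $\pi^+$ are at distance at least $10\delta$.

\begin{lem}\label{lem=wall}
Let $\pi=(p,q)$ be a wall, $x,x'\in\pi^-$ and $y\in\pi^+$. Then $(x|y)_p\leq R+\delta$ and $(x|x')_y\geq8\delta$. The same holds after exchanging $(p,\pi^-)$ with $(q,\pi^+)$.
\end{lem}

\begin{proof}
We have $d(p,y)\geq(y|q)_p\geq R+10\delta$, while $(x|q)_p\leq R$. So \eqref{eq=four} gives $(x|y)_p\leq R+\delta$. Hence $(x|p)_y\geq9\delta$, and likewise $(x'|p)_y\geq9\delta$. Now apply \eqref{eq=four} again.
\end{proof}

Let $\mathcal{F}$ be a $G$-invariant set of walls. A sequence $\pi_1,\ldots,\pi_m$ in $\mathcal{F}$ is \emph{nested} if $\pi_i^+\cup\pi_{i+1}^-=X$ for all $i<m$. In this case the sets $\pi_i^-$ increase, the sets $\pi_i^+$ decrease, and the sets $\pi_i^0$ are pairwise disjoint. The sequence \emph{goes from $x$ to $y$} if $x\in\pi_1^-$ and $y\in\pi_m^+$; the empty sequence is always allowed. Let $n(x,y)$ be the maximal length of a nested sequence from $x$ to $y$. A geodesic $[x,y]$ spends length at least $10\delta$ in each $\pi_i^0$, so $n(x,y)$ is finite.

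\begin{lem}\label{lem=qm}
The function $\phi(g)=n(o,go)-n(go,o)$ on $G$ has defect at most $9$.
\end{lem}

\begin{proof}
We show that if $(x|z)_y\leq\delta$, then
\begin{equation}\label{eq=add}
-2\leq n(x,z)-n(x,y)-n(y,z)\leq1 .
\end{equation}

Take a nested sequence $\pi_1,\ldots,\pi_m$ from $x$ to $z$, and let $k$ be the number of $i$ with $y\in\pi_i^+$. Then $\pi_1,\ldots,\pi_k$ goes from $x$ to $y$, and $\pi_{k+2},\ldots,\pi_m$ goes from $y$ to $z$. This gives the upper bound.

Next take nested sequences $\pi_1,\ldots,\pi_m$ from $x$ to $y$ and $\rho_1,\ldots,\rho_l$ from $y$ to $z$. By Lemma~\ref{lem=wall}, each $u\in\pi_m^-$ has $(u|x)_y\geq8\delta$, and each $u\in\rho_1^+$ has $(u|z)_y\geq8\delta$. Since $(x|z)_y\leq\delta$, we obtain $z\notin\pi_m^-$, $x\notin\rho_1^+$ and $\pi_m^-\cap\rho_1^+=\emptyset$. Therefore $z\in\pi_{m-1}^+$, $x\in\rho_2^-$ and $\pi_{m-1}^+\cup\rho_2^-=X$, whenever these walls exist. So $\pi_1,\ldots,\pi_{m-1},\rho_2,\ldots,\rho_l$ is a nested sequence from $x$ to $z$. This gives the lower bound.

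The function $\Phi(x,y)=n(x,y)-n(y,x)$ is $G$-invariant and antisymmetric. If $y$ is a center of $x_0,x_1,x_2$, then \eqref{eq=add} gives $|\Phi(x_i,x_j)-\Phi(x_i,y)-\Phi(y,x_j)|\leq3$ for $i\neq j$. Summing around the triangle, we get $|\Phi(x_0,x_1)+\Phi(x_1,x_2)+\Phi(x_2,x_0)|\leq9$.
\end{proof}

\subsection{Reading exponents from the geometry}

Let $f_0,f_1$ be as in Subsection~\ref{subsec=hyp}. By (O) and thinness, the products $(f_0^{-k}o|f_1^lo)_o$ and $(f_1^{-k}o|f_0^lo)_o$ for $k,l\in\NN$ are bounded by a constant $R_0$. We fix $R=R_0+3\delta$, and put
\[
a=f_0^L,\qquad b=f_1^L
\]
for a large integer $L$. All requirements on $L$ below depend only on $X$, $o$, $f_0$, $f_1$ and the action.

For $u=(u_1,\ldots,u_r)\in\NN^r$, a \emph{$u$-path} is a $G$-translate of the sequence
\[
x_0=o,\quad x_1=a^{u_1}o,\quad x_2=a^{u_1}bo,\quad\ldots,\quad x_{2r}=a^{u_1}b\cdots a^{u_r}bo .
\]
Its consecutive points are joined by sides of alternating colors, each of length at least $L\min\{|f_0|,|f_1|\}$. Once these lengths exceed $2R_0+3\delta$, the usual induction with \eqref{eq=four} yields
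\begin{equation}\label{eq=straight}
(x_i|x_k)_{x_j}\leq R_0+2\delta=R-\delta\qquad(i\leq j\leq k).
\end{equation}
It follows that
\begin{equation}\label{eq=far}
d(x_i,x_k)\geq d(x_i,x_{i+1})-R\geq L\min\{|f_0|,|f_1|\}-R\qquad(i<k).
\end{equation}
So for large $L$, every pair $(x_i,x_k)$ with $i<k$ is a wall.

\begin{lem}\label{lem=read}
If $L$ is large enough, then the following hold for every $u$-path $(x_0,\ldots,x_{2r})$ and every $v$-path $(y_0,\ldots,y_{2s})$ with $s\geq2$. Put $\pi=(y_0,y_{2s})$.
\begin{enumerate}
\item It is impossible that $x_{2r}\in\pi^-$ and $x_0\in\pi^+$.
\item If $x_0\in\pi^-$ and $x_{2r}\in\pi^+$, then there exists $h\geq0$ such that $v_j=u_{h+j}$ for $2\leq j\leq s$, and $x_{2h+2}\in\pi^0$.
\end{enumerate}
\end{lem}

\begin{proof}
The letter $C$ denotes constants independent of $L$, $u$ and $v$. Suppose that $x_0$ and $x_{2r}$ lie in opposite sets $\pi^\pm$, and parametrize $\gamma=[x_0,x_{2r}]$ by arc length. By \eqref{eq=straight}, each $x_i$ is within $C$ of a point $\gamma(\xi_i)$, where we take $\xi_0=0$ and $\xi_{2r}=d(x_0,x_{2r})$. By Lemma~\ref{lem=wall}, the points $y_0$ and $y_{2s}$ are within $C$ of $\gamma$. By \eqref{eq=straight} again, each $y_k$ is within $C$ of a point $\gamma(\eta_k)$.

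Differences of these parameters agree with distances up to $C$. For large $L$, \eqref{eq=straight} therefore forces $(\xi_i)$ to increase and $(\eta_k)$ to be monotone. Comparing $d(x_0,y_0)$ with $d(x_0,y_{2s})$, we see that $(\eta_k)$ increases if $x_0\in\pi^-$ and decreases if $x_0\in\pi^+$.

Call the real intervals between consecutive $\xi_i$ the $\xi$-intervals, and define $\eta$-intervals likewise. Each of them inherits the color of the corresponding side, which $C$-fellow travels that part of $\gamma$. By (O) there is $\ell>0$, independent of $L,u,v$, such that a $\xi$-interval and an $\eta$-interval can overlap in length greater than $\ell$ only if they have the same color and $(\eta_k)$ increases. Take $L$ so large that all the intervals are longer than $10\ell$. The $\xi$-intervals cover the domain of $\gamma$, so such an overlap does occur. This proves (1).

For (2), let $0<k<2s$. Some $\xi_{i(k)}$ is within $2\ell$ of $\eta_k$; otherwise one $\xi$-interval would overlap two $\eta$-intervals of different colors, each in length at least $2\ell$. The intervals starting at $\xi_{i(k)}$ and at $\eta_k$ have a long overlap, so $i(k)\equiv k$ modulo $2$. If $k+1<2s$, then $i(k+1)=i(k)+1$. Indeed, $i(k+1)>i(k)$, and a larger jump would make $[\xi_{i(k)+1},\xi_{i(k)+2}]$ overlap $[\eta_k,\eta_{k+1}]$, which has the other color, in length greater than $\ell$.

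Hence $i(k)=2h+k$ for some $h\geq0$, and $d(y_k,x_{2h+k})\leq C$ for $0<k<2s$. Comparing the lengths of corresponding sides of color $0$, we obtain $L|f_0|\cdot|v_j-u_{h+j}|\leq C$ for $2\leq j\leq s$. For large $L$, this means $v_j=u_{h+j}$. Finally, \eqref{eq=straight} and \eqref{eq=far} show that $(y_2|y_{2s})_{y_0}$ and $(y_2|y_0)_{y_{2s}}$ exceed $R+C$ for large $L$. As $d(y_2,x_{2h+2})\leq C$, we get $x_{2h+2}\in\pi^0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm=cube}}

\begin{proof}[Proof of Theorem~$\ref{thm=cube}$]
Fix $L$, $a$ and $b$ as above. For $\omega\in\{0,1\}^I$, let $u(\omega)$ be the concatenation of the triples $(1,2i+\omega_i,1)$ for $i\in I$. This is the sequence of exponents of $a$ in $w(\omega)$. For $J\in\mathcal{J}$ and $\beta\in\mathcal{S}_J$, let $v(\beta)$ be $u(\beta)$ with its last entry deleted. Let $\mathcal{F}$ consist of the pairs of endpoints of all $v(\beta)$-paths, and let $\psi$ be the homogenization of the function $\phi$ in Lemma~\ref{lem=qm}. By (Q1), $\DD(\psi)\leq18$.

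Fix $I$ and $\omega$, and let $t$ be the right-hand side of \eqref{eq=count}. Let $u$ be the $m$-fold repetition of $u(\omega)$, and let $(x_0,\ldots,x_{2r})$ be the $u$-path from $o$ to $w(\omega)^mo$. Lemma~\ref{lem=read}~(1) gives $n(x_{2r},x_0)=0$. It suffices to show that $n(x_0,x_{2r})=mt$.

Each interval $J$ counted in \eqref{eq=count} gives $m$ occurrences of $v(\omega|_J)$ in $u$. Altogether we obtain $mt$ walls $\pi=(x_i,x_j)$ in $\mathcal{F}$, with $x_0\in\pi^-$ and $x_{2r}\in\pi^+$ by \eqref{eq=straight}. Because of the deleted entries, consecutive ones $\pi=(x_i,x_j)$ and $\rho=(x_k,x_l)$ satisfy $j<k$. Suppose that $z\notin\pi^+\cup\rho^-$. Then $(z|x_i)_{x_j}>R$, so \eqref{eq=four} and \eqref{eq=straight} give $(z|x_k)_{x_j}\leq R$. In the same way, $(z|x_j)_{x_k}\leq R$. Adding these, we get $d(x_j,x_k)\leq2R$, contrary to \eqref{eq=far}. So the $mt$ walls are nested, and $n(x_0,x_{2r})\geq mt$.

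Conversely, take a nested sequence from $x_0$ to $x_{2r}$. Each member $\pi$ is the pair of endpoints of a $v(\beta)$-path with $\beta\in\mathcal{S}_J$, and Lemma~\ref{lem=read}~(2) assigns to it an integer $h$. All the entries $2i+\beta_i$ with $i\in J$ then occur in $u$. Thus $J\subseteq I$ and $\omega|_J=\beta$. Moreover, $h+2$ is one of the $m$ positions in $u$ of the entry belonging to $\min J$. So there are at most $mt$ possible values of $h$. Different members have different values, because $x_{2h+2}\in\pi^0$ and the sets $\pi^0$ are disjoint. Hence $n(x_0,x_{2r})\leq mt$.
\end{proof}

From now on, $a$, $b$ and $w$ are those of Theorem~\ref{thm=cube}.

\section{Proofs of Theorem~\ref{mthm=univ} and Theorem~\ref{mthm=dual}}\label{sec=univ}

\subsection{Characters carried by nested intervals}

Fix $n\in\NN$ and put $M=2^n$. Let $T_j=\{1,\ldots,M\}^j$, and let $T=T_1\sqcup\cdots\sqcup T_n$. We write $v\preceq u$ if $v$ is a prefix of $u$, and $u[j]$ for the prefix of length $j$. Order $T$ lexicographically, with each word preceding its extensions, and identify it with an interval in $\NN$. Then each set $J_v=\{u\mid v\preceq u\}$ is an interval. For a fixed $j$, the intervals $J_v$ with $v\in T_j$ are disjoint. Define functions on $\{0,1\}^T$ by
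\[
W_v(\omega)=\prod_{u\in J_v}(-1)^{\omega_u},\qquad X_j=M^{-j}\sum_{v\in T_j}W_v .
\]
The $W_v$ are independent uniform signs, since they arise from the coordinates by a triangular change of variables. Changing the coordinate $\omega_u$ changes the sign of $W_v$ exactly when $v\preceq u$.

\begin{lem}\label{lem=riesz}
Suppose that $f\colon\{0,1\}^T\to\RR$ changes by at most $1$ whenever one coordinate is changed. Then $\sum_{j=1}^n|\EE[fX_j]|\leq1$.
\end{lem}

\begin{proof}
If a function $g$ changes sign when one fixed coordinate $\omega_u$ is changed, then
\begin{equation}\label{eq=odd}
|\EE[fg]|=\tfrac12\bigl|\EE\bigl[(f(\omega)-f(\omega+\{u\}))g(\omega)\bigr]\bigr|\leq\tfrac12\EE|g| .
\end{equation}
Fix signs $\sigma_1,\ldots,\sigma_n$. For $u\in T_n$, put
\[
R_u=\frac12\prod_{j=1}^n(1+\sigma_jW_{u[j]})-\frac12\prod_{j=1}^n(1-\sigma_jW_{u[j]}).
\]
Both products are non-negative with mean $1$, and changing $\omega_u$ exchanges them. Hence $|\EE[fR_u]|\leq1/2$ by \eqref{eq=odd}. Expanding and averaging over $u$, we get
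\begin{equation}\label{eq=expand}
M^{-n}\sum_{u\in T_n}R_u=\sum_{j=1}^n\sigma_jX_j+\sum_A\pm Y_A,\qquad Y_A=M^{-n}\sum_{u\in T_n}\prod_{i\in A}W_{u[i]},
\end{equation}
where $A$ runs over the subsets of $\{1,\ldots,n\}$ of odd cardinality at least $3$.

Fix such an $A$, and let $j=\min A$ and $l=\max A\geq j+2$. Then $Y_A$ is the average over $v\in T_j$ of $W_vZ_v$, where
\[
Z_v=M^{j-l}\sum_{u\in T_l,\ v\preceq u}\ \prod_{i\in A\setminus\{j\}}W_{u[i]} .
\]
This is an average of $M^{l-j}$ orthonormal functions, so $\EE|Z_v|\leq M^{-(l-j)/2}\leq M^{-1}$. Changing $\omega_v$ fixes $Z_v$ and changes the sign of $W_v$. Thus \eqref{eq=odd} gives $|\EE[fY_A]|\leq1/(2M)$. There are fewer than $M$ sets $A$, so \eqref{eq=expand} yields $\sum_j\sigma_j\EE[fX_j]\leq1$. The signs were arbitrary.
\end{proof}

\begin{prop}\label{prop=biorth}
Assume Setting~$\ref{setting=BF}$, and put $\kappa=\cl_{G,N}(a)$. There exist chains $c_{n,j}$ for $1\leq j\leq n<\infty$, and elements $\psi_1,\psi_2,\ldots$ of $\Q(G)$, such that the following hold.
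\begin{enumerate}
\item For all $n$ and all $\nu\in\Q(N)^G$, we have $\sum_{j=1}^n|\nu(c_{n,j})|\leq2\kappa\DD(\nu)$.
\item We have $\DD(\psi_i)\leq36$. The value $\psi_i(c_{n,j})$ is $1$ if $i=j$, and $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Place the sets $T$ for $n=1,2,\ldots$ on disjoint intervals of $\NN$. Using the $n$-th one, define
\[
c_{n,j}=2^{-|T|}\sum_{\omega\in\{0,1\}^T}X_j(\omega)\,w(\omega).
\]
Changing one coordinate of $\omega$ multiplies $w(\omega)$ by a conjugate of $a^{\pm1}$. By (Q2), this changes $\nu(w(\omega))$ by at most $|\nu(a)|+\DD(\nu)\leq2\kappa\DD(\nu)$. So (1) follows from Lemma~\ref{lem=riesz}.

For (2), apply Theorem~\ref{thm=cube} to the intervals $J_v$ with $v\in T_i$, taken for all $n\geq i$ at once, and let $\mathcal{S}_{J}$ be the set of vectors with an even number of ones. Let $\psi_i$ be twice the resulting quasimorphism. On the $n$-th cube, $\psi_i\circ w$ equals $\sum_{v\in T_i}(1+W_v)$ if $i\leq n$, and it vanishes if $i>n$. Now use the orthonormality of the functions $1$ and $W_v$.
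\end{proof}

\subsection{Proof of Theorem~\ref{mthm=univ}}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=univ}}]
Call $K\geq1$ \emph{admissible} if for every $n$ there are chains $x_1,\ldots,x_n$ with
\[
\|x_j\|_{G,N}\geq1\quad\text{and}\quad\Bigl\|\sum_jt_jx_j\Bigr\|_{G,N}\leq K\max_j|t_j|\qquad(t\in\RR^n).
\]
By Proposition~\ref{prop=biorth}, the chains $x_j=72c_{n,j}$ show that $72\kappa$ is admissible.

We improve the constant by the blocking argument of James \cite{James}. Suppose that $K$ is admissible, and divide $n^2$ such chains into $n$ groups of $n$. If some group satisfies the upper bound with constant $\sqrt K$, we take that group. Otherwise each group has a combination, with coefficients in $[-1,1]$, of seminorm greater than $\sqrt K$. We then take these $n$ combinations, divided by $\sqrt K$. In either case we see that $\sqrt K$ is admissible. Hence $1+\eta$ is admissible for every $\eta>0$.

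Take chains $x_1,\ldots,x_n$ for $K=1+\eta$, and suppose that $|t_i|=\max_j|t_j|$. Then
\[
\Bigl\|\sum_jt_jx_j\Bigr\|_{G,N}\geq\|2t_ix_i\|_{G,N}-\Bigl\|t_ix_i-\sum_{j\neq i}t_jx_j\Bigr\|_{G,N}\geq(1-\eta)|t_i| .
\]
So every $\ell^\infty_n$ embeds linearly into the space of chains with distortion arbitrarily close to $1$. The space $(\RR^k,\|\cdot\|)$ embeds into some $\ell^\infty_n$ with distortion arbitrarily close to $1$, by evaluation on a fine finite net in its dual unit sphere. Compose the two embeddings and apply Lemma~\ref{lem=elements}.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm=dual}}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=dual}}]
Write $Y=\Q(N)^G/\HH^1(N)^G$, and fix a non-principal ultrafilter $\mathcal{U}$ on $\NN$. Define
\[
P\colon Y\to\ell^1,\quad [\nu]\mapsto\Bigl(\lim_{n\to\mathcal{U}}\nu(c_{n,j})\Bigr)_{j\in\NN},\qquad S\colon\ell^1\to Y,\quad t\mapsto\sum_it_i[\psi_i|_N].
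\]
By Proposition~\ref{prop=biorth} and (Q3), both maps are well-defined, $\|P\|\leq2\kappa$, $\|S\|\leq36$, and $PS$ is the identity. Thus $SP$ is a bounded projection onto a copy of $\ell^1$.

Every separable Banach space is a quotient of $\ell^1$. On the other hand, every bounded operator from a space $C(K)$ to a Banach space without a copy of $c_0$ is weakly compact \cite[Chapter~5]{AK}. So no such operator maps onto $\ell^1$.
\end{proof}

\section{Split and interlaced rectangles}\label{sec=rect}

\subsection{The statement of the rectangle theorem}

Let $I$ be an interval in $\NN$ and $V=\{0,1\}^I$. Let $\ZZ^V$ be the free abelian group with basis $([\omega])_{\omega\in V}$.

\begin{defn}
For $\omega\in V$ and disjoint $S,T\subseteq I$, the associated \emph{rectangle} is
\[
z(\omega;S,T)=[\omega]-[\omega+S]-[\omega+T]+[\omega+S+T]\in\ZZ^V .
\]
It is \emph{split} if every element of $S$ is smaller than every element of $T$. It is \emph{$r$-interlaced} if $I$ contains $r$ disjoint intervals, each of which meets both $S$ and $T$.
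\end{defn}

\begin{thm}[rectangle theorem]\label{thm=rect}
For every $r\in\NN$ and every $\eps>0$, there exists an interval $I$ with the following property. Let $\varphi\colon\ZZ^V\to\RR$ be positive definite with $\varphi(0)=1$. If $\varphi\geq1-\eps$ on all split rectangles, then $\varphi\geq1-36\eps$ on some $r$-interlaced rectangle.
\end{thm}

The essential point is that the constant $36$ does not depend on $r$.

\subsection{Two lemmas on tensors}

Let $A$ and $B$ be finite sets with uniform probability measures. A function on $A\times B$ is \emph{simple} if it has the form $\alpha(x)\beta(y)$. Let $M\in L^2(A\times B;\mathbb{C})$ have norm $1$, and let $M=\sum_i\sigma_ie_i\otimes e_i'$ be its singular value decomposition, with $\sigma_1\geq\sigma_2\geq\cdots$. We put
\[
\mu(M)=\sigma_1^2,\qquad M_0=\sigma_1e_1\otimes e_1'.
\]
Then $M_0$ is a simple function closest to $M$, and $\|M-M_0\|^2=1-\mu(M)$. The \emph{box average}
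\[
\Box(M)=\EE_{x,x',y,y'}\Bigl[M(x,y)\overline{M(x',y)}\,\overline{M(x,y')}M(x',y')\Bigr]
\]
equals $\sum_i\sigma_i^4$. Since $\sum_i\sigma_i^2=1$, we have
\begin{equation}\label{eq=box}
\mu(M)^2\leq\Box(M)\leq\mu(M).
\end{equation}

\begin{lem}\label{lem=stable}
If $\mu(M)\geq2/3$, then every simple function $M'$ satisfies
\[
\|M'-M_0\|^2\leq4\left(\|M-M'\|^2-\|M-M_0\|^2\right).
\]
\end{lem}

\begin{proof}
Write $M'=(\alpha e_1+\xi)\otimes(\beta e_1'+\xi')$ with $\xi\perp e_1$ and $\xi'\perp e_1'$. Put $p=|\alpha\beta|$ and $q=\|\xi\|\|\xi'\|$. Then
\[
\|M'-M_0\|^2\geq(\sigma_1-p)^2+2pq+q^2=(\sigma_1-p-q)^2+2\sigma_1q\geq2\sigma_1q .
\]
Also, $M-M_0$ is orthogonal to $M_0$, and $|\langle M-M_0,M'\rangle|\leq\sigma_2q$. Hence
\[
\|M-M'\|^2-\|M-M_0\|^2\geq\|M'-M_0\|^2-2\sigma_2q\geq\Bigl(1-\frac{\sigma_2}{\sigma_1}\Bigr)\|M'-M_0\|^2 .
\]
Finally, $\sigma_2/\sigma_1\leq1/\sqrt2<3/4$.
\end{proof}

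\begin{lem}[compare \cite{Oseledets}]\label{lem=train}
Let $H_1,\ldots,H_m$ be non-zero finite dimensional Hilbert spaces and $\zeta\in H_1\otimes\cdots\otimes H_m$. Suppose that for each $k<m$, the vector $\zeta$ is within $\rho$ of a vector $\alpha\otimes\beta$ with $\alpha\in H_1\otimes\cdots\otimes H_k$ and $\beta\in H_{k+1}\otimes\cdots\otimes H_m$. Then $\zeta$ is within $m\rho$ of a vector of the form $\alpha_1\otimes\cdots\otimes\alpha_m$.
\end{lem}

\begin{proof}
Put $\zeta_0=\zeta$. Suppose that unit vectors $\alpha_1,\ldots,\alpha_{k-1}$ have been chosen, and let $\zeta_{k-1}\in H_k\otimes\cdots\otimes H_m$ be the contraction of $\zeta$ against them. Contraction does not increase norms. So $\zeta_{k-1}$ is within $\rho$ of $\alpha_k\otimes\beta$ for some unit vector $\alpha_k\in H_k$ and some $\beta$. The best choice of $\beta$ is $\zeta_k$, whence $\|\zeta_{k-1}-\alpha_k\otimes\zeta_k\|\leq\rho$. Sum these estimates over $k<m$, and put $\alpha_m=\zeta_{m-1}$.
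\end{proof}

\subsection{Proof of Theorem~\ref{thm=rect}}

Applied directly, Lemma~\ref{lem=train} would lose a factor depending on $r$. We therefore first find many cuts at which the best simple approximations almost coincide, with an error far smaller than $\eps$, and apply the lemma to this common approximation.

\begin{proof}[Proof of Theorem~$\ref{thm=rect}$]
Choose an even $m$ such that $m/2$ independent trials of success probability $1/4$ give at least $r$ successes with probability at least $1/2$. Put $\rho=\sqrt\eps/m$, and choose $\eta>0$ with
\begin{equation}\label{eq=eta}
2^m\left(144\eta+4m\sqrt\eta/\rho^2\right)\leq\eps .
\end{equation}
Let $I$ have cardinality $(2m)^q$, where $q>1/\eta$ is an integer.

By Bochner's theorem, there is a random function $\chi\colon V\to\{t\in\mathbb{C}\mid |t|=1\}$ such that $\varphi(z)=\EE\prod_\omega\chi(\omega)^{z_\omega}$ for all $z\in\ZZ^V$. From now on, $\EE$ and $\PP$ refer to $\chi$ together with an independent uniform $\omega\in V$.

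\smallskip
\noindent\emph{Approximation across an interval.}
Let $J\subseteq I$ be an interval. A \emph{$J$-fiber} is a subset of $V$ obtained by fixing $\omega|_J$. On such a fiber, $\chi$ is a function $M$ of two variables: the coordinates to the left of $J$, and those to the right. Define $\mu_J=\mu(M)$ and $\chi_J=M_0$ on the fiber, choosing $M_0$ measurably in $\chi$. The mean of $|\chi-\chi_J|^2$ over the fiber is $1-\mu_J$. The expectation of $\Box(M)$ is an average of values of $\varphi$ on split rectangles. So \eqref{eq=box} gives
\begin{equation}\label{eq=close}
\EE|\chi-\chi_J|^2=\EE[1-\mu_J]\leq\eps .
\end{equation}

Let $K\subseteq J$ be a subinterval. The function $\chi_K$ is simple on every $J$-fiber, so on each of them it is at least as far from $\chi$ as $\chi_J$ is. Averaging over a $K$-fiber, we get $\mu_K\leq\EE[\mu_J\mid\chi,\omega|_K]$. Hence $\EE[\mu_K^2]\leq\EE[\mu_J\mu_K]$, and therefore
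\begin{equation}\label{eq=energy}
\EE[(\mu_J-\mu_K)^2]\leq\EE[\mu_J^2]-\EE[\mu_K^2].
\end{equation}

\smallskip
\noindent\emph{Choice of the interval.}
Start with $J=I$ and divide $J$ into $2m$ equal subintervals. If one of them, $K$, has $\EE[\mu_K^2]<\EE[\mu_J^2]-\eta$, replace $J$ with $K$ and repeat. Since $0\leq\mu_J\leq1$, there are fewer than $q$ replacements. We arrive at an interval $J$ whose $2m$ parts $K$ all satisfy $\EE[(\mu_J-\mu_K)^2]\leq\eta$, by \eqref{eq=energy}. Name the odd-numbered parts $K_0,\ldots,K_{m-1}$, and choose points $p_1,\ldots,p_m$ in the even-numbered parts, so that
\[
K_0<p_1<K_1<p_2<\cdots<K_{m-1}<p_m .
\]

Apply Lemma~\ref{lem=stable} on the $J$-fibers where $\mu_J\geq2/3$. The bracket in that lemma is non-negative on all $J$-fibers, so for each $k$ we obtain
\begin{equation}\label{eq=same}
\EE\left[1_{\{\mu_J\geq2/3\}}|\chi_J-\chi_{K_k}|^2\right]\leq4\,\EE[\mu_J-\mu_{K_k}]\leq4\sqrt\eta .
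\end{equation}
Let $\mathcal{B}$ be the event that $\mu_{K_0}\geq3/4$ and $|\chi_J-\chi_{K_k}|>\rho$ for some $k$. Chebyshev's inequality gives $\PP(\mu_{K_0}\geq3/4,\ \mu_J<2/3)\leq144\eta$. Together with \eqref{eq=same} and \eqref{eq=eta}, this shows that $\PP(\mathcal{B})\leq2^{-m}\eps$.

\smallskip
\noindent\emph{Restriction to a small cube.}
Let $C\subseteq V$ be the set of the $2^m$ points that agree with $\omega$ outside $\{p_1,\ldots,p_m\}$. The function $\mu_{K_0}$ is constant on $C$. Call $(\chi,C)$ \emph{good} if this constant is at least $3/4$ and $\mathcal{B}$ occurs at no point of $C$. By \eqref{eq=close}, Markov's inequality and a union bound, $(\chi,C)$ is good with probability at least $1-5\eps$.

On $C$, the function $\chi_{K_k}$ is the product of a function of $\omega_{p_1},\ldots,\omega_{p_k}$ and a function of the other coordinates. In the good case, it is uniformly within $\rho$ of $\chi_J$. By Lemma~\ref{lem=train}, $\chi_J|_C$ is then within $m\rho=\sqrt\eps$, in $L^2(C)$, of a product of functions of single coordinates. Let $\Delta\leq1$ be the distance in $L^2(C)$ from $\chi|_C$ to the set of such products. Using \eqref{eq=close}, we obtain
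\[
\EE[\Delta^2]\leq5\eps+2\,\EE|\chi-\chi_J|^2+2\eps\leq9\eps .
\]

\smallskip
\noindent\emph{Conclusion.}
Regard $\chi|_C$ as a function $M$ of two variables: the coordinates in $P=\{p_1,p_3,\ldots,p_{m-1}\}$, and those in $P'=\{p_2,p_4,\ldots,p_m\}$. A product of functions of single coordinates is simple for this splitting too. So $\mu(M)\geq1-\Delta^2$, and $\Box(M)\geq1-2\Delta^2$ by \eqref{eq=box}. Taking expectations, we find that the average of $1-\varphi(z(\omega;S,T))$ over all $\omega\in V$, $S\subseteq P$ and $T\subseteq P'$ is at most $18\eps$.

Each of the $m/2$ disjoint intervals $[p_{2i-1},p_{2i}]$ meets both $S$ and $T$ with probability $1/4$, independently of the others. By the choice of $m$, at least half of the triples $(\omega,S,T)$ give $r$-interlaced rectangles. Since $1-\varphi\geq0$, one of these satisfies $1-\varphi\leq36\eps$.
\end{proof}

\section{Proof of Theorem~\ref{mthm=hilb}}\label{sec=hilb}

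For an interval $I$, order $V=\{0,1\}^I$ arbitrarily and define
\[
\Pi\colon\ZZ^V\to[G,N],\qquad x\mapsto\prod_{\omega\in V}w(\omega)^{x_\omega}.
\]

\begin{lem}\label{lem=Pi}
Let $x\in\ZZ^V$, and let $z=z(\omega;S,T)$ be a rectangle.
\begin{enumerate}
\item If $z$ is split, then $d_{\cl_{G,N}}(\Pi(x),\Pi(x+z))\leq4$.
\item If $z$ is $r$-interlaced, then $d_{\scl_G}(\Pi(x),\Pi(x+z))\geq(r-54)/36$.
\end{enumerate}
\end{lem}

\begin{proof}
For all $x'\in\ZZ^V$ and $\omega'\in V$, the element $\Pi(x')^{-1}\Pi(x'\pm[\omega'])$ is conjugate to $w(\omega')^{\pm1}$. Adding the four terms of $z$ one at a time, we see that $y=\Pi(x)^{-1}\Pi(x+z)$ is a product of conjugates of
\begin{equation}\label{eq=fourwords}
w(\omega),\qquad w(\omega+S)^{-1},\qquad w(\omega+S+T),\qquad w(\omega+T)^{-1},
\end{equation}
in this order.

If $z$ is split, cut the product \eqref{eq=w} between $S$ and $T$. The four elements then take the form $pq$, $(p'q)^{-1}$, $p'q'$ and $(pq')^{-1}$, and their product is trivial. Replacing a factor with a conjugate moves a product by at most $1$ in $d_{\cl_{G,N}}$. This proves (1).

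For (2), apply Theorem~\ref{thm=cube} to $r$ disjoint intervals $J$ meeting both $S$ and $T$, with $\mathcal{S}_J=\{\omega|_J\}$. The resulting $\psi$ takes the values $r,0,0,0$ on the elements \eqref{eq=fourwords}. Hence $\psi(y)\geq r-3\cdot18$. Now use (Q4) with $N=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=hilb}}]
Given $r$, take the interval $I$ of Theorem~\ref{thm=rect} for $\eps=1/72$. Let $\mathfrak{m}$ be a translation invariant mean on $\ZZ^V$, and put
\[
\varphi(z)=\mathfrak{m}_x\left[\exp\left(-\frac{\eps}{16}\|f(\Pi(x+z))-f(\Pi(x))\|^2\right)\right].
\]
Gaussian kernels on a Hilbert space are positive definite. By invariance of $\mathfrak{m}$, the function $\varphi$ is therefore positive definite, and $\varphi(0)=1$. By Lemma~\ref{lem=Pi}~(1), we have $\varphi\geq e^{-\eps}\geq1-\eps$ on split rectangles.

Theorem~\ref{thm=rect} provides an $r$-interlaced rectangle $z$ with $\varphi(z)\geq1/2>e^{-1}$. So for some $x$,
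\[
\|f(\Pi(x+z))-f(\Pi(x))\|\leq4\sqrt{72}<34 .
\]
By Lemma~\ref{lem=Pi}~(2), the $d_{\scl_G}$-distance of these two points is at least $(r-54)/36$. As $r$ is arbitrary, the first assertion follows.

Each of the four distances in the second assertion lies between $d_{\scl_G}$ and $d_{\cl_{G,N}}$. A coarse embedding for one of them is thus bounded on pairs at $d_{\cl_{G,N}}$-distance $1$. Since $d_{\cl_{G,N}}$ is a word metric, the embedding becomes $1$-Lipschitz after rescaling. This contradicts the first assertion.
\end{proof}

\section{Applications}\label{sec=appl}

\subsection{Asymptotic cones}

\begin{cor}\label{cor=cone}
Assume Setting~$\ref{setting=BF}$, and let $d$ be $d_{\cl_{G,N}}$ or $d_{\scl_{G,N}}$. Every asymptotic cone of $([G,N],d)$ contains an isometric copy of $\ell^\infty$, and hence of every separable metric space.
\end{cor}

\begin{proof}
By homogeneity we may base the cone at the identity. Let $r_i\to\infty$ be its scaling sequence. Let $\tau_n$ and $\lambda_n$ be given by Theorem~\ref{mthm=univ} for $\ell^\infty_n$ and $\eps=1/n$. Choose $n(i)\to\infty$ so slowly that $\lambda_{n(i)}/r_i\to0$. Send $x\in\ell^\infty$ to the point of the cone represented by
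\[
\left(\tau_{n(i)}\left(\lfloor r_ix_1/\lambda_{n(i)}\rfloor,\ldots,\lfloor r_ix_{n(i)}/\lambda_{n(i)}\rfloor\right)\right)_{i\in\NN}.
\]
The images of $x$ and $x'$ are at distance $\lim_i\max_{j\leq n(i)}|x_j-x'_j|=\|x-x'\|_\infty$.
\end{proof}

\subsection{Limits of universality}

The next statement is a direct combination of two known theorems. It shows that Theorem~\ref{mthm=hilb} does not extend to all reflexive targets.

\begin{prop}\label{prop=reflexive}
Let $G$ be a torsion-free hyperbolic group, or an ultrapower of one. Then $([G,G],d_{\cl_G})$ embeds coarsely into a reflexive Banach space, and $c_0$ does not embed coarsely into $([G,G],d_{\cl_G})$.
\end{prop}

\begin{proof}
A metric $d$ is \emph{stable} if $\lim_i\lim_jd(x_i,y_j)=\lim_j\lim_id(x_i,y_j)$ for all bounded sequences, with limits along non-principal ultrafilters. Suppose that the integer-valued metric $d_{\cl_G}$ is not stable. After passing to subsequences, and exchanging the sequences if necessary, there is $k$ such that $d_{\cl_G}(x_i,y_j)\leq k$ for $i<j$ and $d_{\cl_G}(x_i,y_j)>k$ for $i>j$. The first-order formula ``$x^{-1}y$ is a product of $k$ commutators'' then has the order property. This contradicts the stability of the theory of $G$, proved by Sela \cite{Sela}.

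Kalton \cite{Kalton} proved that every stable metric space embeds coarsely into a reflexive Banach space, and that $c_0$ does not.
\end{proof}

\begin{rem}\label{rem=scale}
Let $G=N$ be torsion-free, non-elementary and hyperbolic, and apply Theorem~\ref{mthm=univ} to $\ell^\infty_n$ with $\eps=1$. The scales $\lambda_n\geq1/2$ cannot stay bounded. Otherwise the maps $\tau_n$ would give a bi-Lipschitz embedding of $(\bigoplus_{\NN}\ZZ,\|\cdot\|_\infty)$, which is a net in $c_0$, into the commutator subgroup of an ultrapower of $G$.
\end{rem}

Two questions remain open here. We do not know whether every symmetric rational polytope occurs \emph{exactly} as a section of the $\scl$ unit ball of a free group. Nor do we know whether Theorem~\ref{mthm=hilb} extends to all uniformly convex targets.

\end{document}
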